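\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{tikz-cd}
\usetikzlibrary{decorations.pathmorphing}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{fact}{Fact}

\newcommand{\W}{\mathcal{W}}
\newcommand{\pat}{\rightsquigarrow}
\newcommand{\fun}[1]{\textsl{#1}}
\newcommand{\nxt}{\mathit{next}}

\begin{document}

\title{A Short Proof of the Characterisation of\\ Directed Graphs Vulnerable to Braess Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cenciarelli, Gorla and Salvo proved that a directed multigraph with a source and a target
can exhibit \emph{Braess paradox} exactly when the Wheatstone graph embeds in it, and that
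this can be decided in time $O(|V|\cdot|E|^2)$. We give short, self-contained proofs of both
statements. Comparing two equilibria across one cut yields three paths, and the embedding is
read off from them. The argument needs no analysis of cycles, no removal of redundant edges
and no theory of series-parallel graphs. It also leads to a labelling algorithm of a few
lines that runs in time $O(|V|\cdot|E|)$.
\end{abstract}

\section{Introduction}

In a \emph{traffic network}, a continuum of selfish agents moves from a source $s$ to a
target $t$, and the time needed to traverse an edge depends on how much traffic uses it.
The traffic is at \emph{Wardrop equilibrium} \cite{War52} when all agents are on fastest
routes. \emph{Braess paradox} \cite{Braess68} is the observation that closing some edges
may make everybody faster.

The classical example is the \emph{Wheatstone network} of Fig.~\ref{fig:W}(1), where each
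edge shows its delay under a load $z$. When one unit of traffic goes from $a$ to $d$, at
equilibrium all of it follows $a\,b\,c\,d$ and takes time $2$. Once $b\to c$ is closed, the
traffic splits evenly between the two remaining routes and takes time $3/2$. We write $\W$
for the graph of this network.

\begin{figure}[t]
\centering
\begin{tabular}{c@{\qquad}c}
\begin{tikzcd}[column sep=.7cm,row sep=.35cm]
 & b \ar[dr,"1"] \ar[dd,"0"] \\
a \ar[ur,"z"] \ar[dr,"1"'] && d \\
 & c \ar[ur,"z"']
\end{tikzcd}
&
\begin{tikzcd}[column sep=.6cm]
s \ar[r,rightsquigarrow]
& a \ar[r,rightsquigarrow] \ar[rr,rightsquigarrow,bend left=50]
& b \ar[r,rightsquigarrow] \ar[rr,rightsquigarrow,bend right=50]
& c \ar[r,rightsquigarrow]
& d \ar[r,rightsquigarrow]
& t
\end{tikzcd}
\\
(1) & (2)
\end{tabular}
\caption{(1) The graph $\W$ with its classical latencies; (2) An $st$-embedding of $\W$.}
\label{fig:W}
\end{figure}

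Roughgarden \cite{Rough06} asked which graphs are \emph{vulnerable}, that is, exhibit the
paradox for some delays and some amount of traffic. When every edge lies on a simple
$st$-path (the \emph{irredundant} case), they are the graphs that are not series-parallel:
see Milchtaich \cite{Milch06} for undirected graphs and Chen, Diao and Hu
\cite{CDH15,CDH16} for directed ones. Cenciarelli, Gorla and Salvo \cite{CGS16} (see also
\cite{CGS18}) treated arbitrary directed multigraphs. They proved that vulnerability is
equivalent to containing a copy of $\W$ placed as in Fig.~\ref{fig:W}(2). They also showed
that it can be decided in time $O(|V|\cdot|E|^2)$, even though irredundancy is NP-hard to
recognise.

\paragraph{Contribution}
We prove the characterisation and the polynomial bound of \cite{CGS16} directly from the
definitions. Both proofs rest on one configuration, which we call an \emph{overlap}: a simple
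$st$-path that visits a node $y$ before a node $x$, together with disjoint paths $s\pat x$
and $y\pat t$. An occurrence of the paradox gives an overlap by counting the flow on a cut,
and an overlap gives a copy of $\W$ by shortening two of its paths.

Overlaps also show that a net is not vulnerable exactly when it has the following property:
as we move along a simple $st$-path, the set of nodes that can reach $t$ without meeting the
part already travelled depends only on our current position. One visit of the graph tests
this. It takes time $O(|E|^2)$ when implemented naively, and $O(|V|\cdot|E|)$ after a small
change. The only outside result that we use is that the equilibrium latency is well defined,
which is needed to state the problem.

\paragraph{Related work}
The proof in \cite{CGS16} reduces the problem to acyclic graphs. It classifies cycles by
their entry and exit nodes, and a case analysis produces a copy of $\W$, a redundant edge, or
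a cycle closer to $t$. The acyclic case is then quoted from \cite{CDH15,Duf65}. Fiorenza,
Gorla and Salvo \cite{FGS26} have recently reorganised the cycle analysis around seven
sufficient conditions for vulnerability, obtaining time $O(|E|^2)$. This bound, the best we
have found in the literature, had been reached by Matsubayashi and Saito \cite{MS23}, who
build on both the series-parallel and the embedding characterisations, and by Abe and Yamada
\cite{AY23}.

For the characterisation alone, the shortest earlier route we know is to discard all
redundant edges and apply two theorems: series-parallel nets are not vulnerable
\cite{Milch06}, and every other irredundant directed net contains a copy of $\W$
\cite{CDH16}. The work then lies in the proofs of those theorems. Here
Lemmas~\ref{lem:cut} and~\ref{lem:trim} replace both of them, as well as the reduction.

Some of our ingredients are known. The \emph{light} edges of Lemma~\ref{lem:cut}, and the use
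of cuts to compare two equilibria, come from the work of Lin, Roughgarden, Tardos and
Walkover \cite{LRTW11} on the severity of the paradox. Milchtaich \cite{Milch06} excludes the
paradox in series-parallel nets by finding, inductively, a path of such edges. Crossing a
minimal cut more than once is the idea behind the characterisation of edge-weak graphs in
\cite{CGS18}, and behind the serial-parallel width studied by Deligkas and Meir \cite{DM18};
for acyclic graphs, these works relate it to vulnerability and to being series-parallel,
respectively. Lemma~\ref{lem:braess} is the usual extension of Braess's example, as in
\cite{CGS16}. What we add is the direct passage from two equilibria to $\W$ in an arbitrary
directed graph, and the labelling algorithm.

\paragraph{Organization of the paper}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:char} proves the characterisation.
Section~\ref{sec:cons} derives the algorithm and applies it to subgraph homeomorphism.
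Section~\ref{sec:concl} contains some closing comments.

\section{Traffic Networks and Vulnerability}
\label{sec:model}

We use the model of \cite{Rough06,CGS16}. A \emph{net} $(G,s,t)$ is a finite directed
multigraph $G=(V,E)$ with two distinct nodes $s$ and $t$ such that $t$ is reachable from $s$.
From now on, \emph{all paths are directed and simple}, and a path may consist of one node.
We write $u\pat v$ for a path from $u$ to $v$, and $SP(G)$ for the set of paths $s\pat t$,
called \emph{$st$-paths}. Two paths are \emph{disjoint} if they have no common node. We write
$u<_p v$ when $u$ and $v$ lie on the path $p$ and $u$ comes strictly before $v$.

A \emph{flow} of value $r$ is a function $\varphi:SP(G)\to\mathbb{R}_{\ge0}$ whose values add
up to $r$. It puts on an edge $e$ the load $\varphi(e)=\sum_{p\ni e}\varphi(p)$. An
\emph{instance} $(G,r,l)$ specifies a value $r\ge 0$ and, for each edge $e$, a continuous
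non-decreasing \emph{latency function} $l_e:\mathbb{R}_{\ge0}\to\mathbb{R}_{\ge0}$. The
latency of a path $p$ is $l_p(\varphi)=\sum_{e\in p}l_e(\varphi(e))$.

A flow $\varphi$ of value $r$ is a \emph{Wardrop flow} if every $p$ with $\varphi(p)>0$ has
minimum latency among the $st$-paths. (Comparing $p$ with non-simple routes too would change
nothing, as latencies are non-negative.) Every instance has a Wardrop flow, and the minimum
latency is the same for all its Wardrop flows \cite{BMW56,Rough06}. This number is denoted by
$L(G,r,l)$, with the convention $L(G,0,l)=0$.

\begin{definition}[\cite{Rough06}]
A net $(G,s,t)$ is \emph{vulnerable} if $L(H,r,l|_H)<L(G,r,l)$ for some instance $(G,r,l)$
and some subgraph $H$ of $G$ that contains an $st$-path.
\end{definition}

We shall need one standard property of Wardrop flows.

\begin{fact}
\label{fact:tight}
Let $\psi$ be a Wardrop flow for $(H,r,l)$ and let $p$ be an $st$-path with $\psi(e)>0$ for
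all its edges $e$. Then $l_p(\psi)=L(H,r,l)$.
\end{fact}
\begin{proof}
Give each edge $e$ of $H$ the length $l_e(\psi(e))$, and let $\delta(v)$ be the distance from
$s$ to $v$. An edge $u\to v$ with positive load lies on a shortest $st$-path, so its length
is $\delta(v)-\delta(u)$. Summing along $p$ gives $l_p(\psi)=\delta(t)=L(H,r,l)$.
\end{proof}

\section{Characterisation of Vulnerable Nets}
\label{sec:char}

An $st$-embedding of $\W$ in the sense of \cite{CGS16} is a subdivision of $\W$ together with
paths $s\pat a$ and $d\pat t$, which are disjoint from each other and meet the subdivision
only in $a$ and $d$, respectively. Five of its seven constituent paths concatenate to an
$st$-path (see Fig.~\ref{fig:W}(2)), so the definition can be phrased as follows.

\begin{definition}
\label{def:emb}
An \emph{$st$-embedding of $\W$} into $G$ consists of an $st$-path $p$, four nodes
$a<_p b<_p c<_p d$, and two disjoint paths $a\pat c$ and $b\pat d$, called \emph{bypasses},
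that meet $p$ only in their extremes. We allow $a=s$ and $d=t$.
\end{definition}

Our intermediate notion is easier to obtain, because its two side paths may meet $p$ any
number of times and in any order.

\begin{definition}
An \emph{overlap} in $G$ consists of an $st$-path $p$, two nodes $y<_p x$, and two disjoint
paths $s\pat x$ and $y\pat t$.
\end{definition}

The proof has three steps. In Section~\ref{sec:cut} we obtain an overlap from the paradox.
In Section~\ref{sec:trim} we obtain an $st$-embedding from an overlap. In
Section~\ref{sec:close} we obtain the paradox from an $st$-embedding.

\subsection{From the Paradox to an Overlap}
\label{sec:cut}

For $S\subseteq V$, let
\[
R(S)=\{v\in V:\text{ some path } v\pat t \text{ contains no node of } S\}.
\]
In particular, $R(S)\cap S=\varnothing$.

\begin{lemma}
\label{lem:cut}
Every vulnerable net contains an overlap.
\end{lemma}
\begin{proof}
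Suppose that $L(H,r,l|_H)<L(G,r,l)$, so that $r>0$. Let $\varphi$ and $\psi$ be Wardrop flows
for $G$ and $H$ respectively, and regard $\psi$ as a flow in $G$. Call an edge $e$
\emph{light} if $\psi(e)>0$ and $\varphi(e)\le\psi(e)$. Let $S$ be the set of nodes reachable
from $s$ along light edges. Then $t\notin S$: by Fact~\ref{fact:tight}, an $st$-path $q$ of
light edges would give
\[
L(G,r,l)\le l_q(\varphi)\le l_q(\psi)=L(H,r,l|_H).
\]

Let $K$ be the set of edges $u\to v$ with $u\notin R(S)$ and $v\in R(S)$. Since
$s\notin R(S)$ and $t\in R(S)$, every $st$-path has an edge in $K$. Every edge of $K$ starts
in $S$, for otherwise its tail could reach $t$ avoiding $S$. It also ends outside $S$, so it
is not light. Hence every $e\in K$ has $\varphi(e)\ge\psi(e)$, with strict inequality when
$\psi(e)>0$. As $\sum_{e\in K}\psi(e)\ge r>0$, at least one inequality is strict, and
\[
\sum_{p\in SP(G)}\varphi(p)\,|p\cap K|\;=\;\sum_{e\in K}\varphi(e)
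\;>\;\sum_{e\in K}\psi(e)\;\ge\; r\;=\sum_{p\in SP(G)}\varphi(p).
\]
Thus some $st$-path $p$ has two edges in $K$. Let $y\in R(S)$ be the head of the earlier one
and $x\in S$ the tail of the later one. These nodes are distinct, so $y<_p x$. There is a
path $s\pat x$ inside $S$ and a path $y\pat t$ outside $S$, and they complete the overlap.
\end{proof}

\subsection{From an Overlap to an Embedding}
\label{sec:trim}

\begin{lemma}
\label{lem:trim}
If $G$ contains an overlap, then there is an $st$-embedding of $\W$ into $G$.
\end{lemma}
\begin{proof}
Let $p$, $y<_p x$, $q_1=s\pat x$ and $q_2=y\pat t$ form an overlap. Replacing $q_2$ by a
suffix, we may assume that $y$ is the $<_p$-least node common to $p$ and $q_2$.

Since $q_1$ avoids $y$, we have $s<_p y<_p x$. Let $c$ be the first node along $q_1$ with
$y<_p c$, and let $a$ be the last node along $q_1$, before $c$, that lies on $p$. Then
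$a<_p y<_p c$.

Since $q_2$ avoids $c$, we have $y<_p c<_p t$. Let $d$ be the first node along $q_2$ with
$c<_p d$, and let $b$ be the last node along $q_2$, before $d$, that lies on $p$. Then
$b<_p c<_p d$, and $y\le_p b$ by the choice of $y$.

So $a<_p b<_p c<_p d$. The part of $q_1$ from $a$ to $c$ and the part of $q_2$ from $b$ to
$d$ are disjoint and meet $p$ only in their extremes. They are the required bypasses.
\end{proof}

\subsection{From an Embedding to the Paradox}
\label{sec:close}

\begin{lemma}
\label{lem:braess}
If there is an $st$-embedding of $\W$ into $G$, then $G$ is vulnerable.
\end{lemma}
\begin{proof}
We use the notation of Definition~\ref{def:emb} and take $r=1$. Put $l_e(z)=z$ on the two
edges of $p$ that leave $a$ and $c$. Give constant latency $1$ to the first edge of each
bypass, $0$ to the other edges of the embedding, and $2$ to all edges outside it.

Send all the flow along $p$. The three $st$-paths of the embedding have latency $2$, and
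every other $st$-path has latency at least $2$. So $L(G,1,l)=2$. Now let $H$ be the embedding
without the edges of $p$ between $b$ and $c$. It has exactly two $st$-paths, and sending
$1/2$ along each gives both latency $3/2$. So $L(H,1,l|_H)=3/2$.
\end{proof}

The three lemmas give the characterisation of \cite{CGS16}. The hypothesis made there, that
every node is reachable from $s$ and can reach $t$, is not needed.

\begin{theorem}
\label{thm:main}
For every net $(G,s,t)$, the following are equivalent:
\begin{enumerate}
\item $G$ is vulnerable;
\item $G$ contains an overlap;
\item there is an $st$-embedding of $\W$ into $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:cut}, \ref{lem:trim} and~\ref{lem:braess} prove
$1\Rightarrow2$, $2\Rightarrow3$ and $3\Rightarrow1$.
\end{proof}

\section{Algorithmic Consequences}
\label{sec:cons}

\subsection{On Checking Vulnerability in Polynomial Time}

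A \emph{prefix} is an initial part of an $st$-path, possibly the single node $s$ or the whole
path. For a prefix $p$, we write $R(p)$ for $R$ applied to the set of nodes of $p$.

\begin{proposition}
\label{prop:prefix}
A net is vulnerable if and only if it has two prefixes $p$ and $q$ that end in the same node
and satisfy $R(p)\ne R(q)$.
\end{proposition}
\begin{proof}
A vulnerable net has an $st$-embedding of $\W$, by Theorem~\ref{thm:main}. In it, let $p$ be
the prefix that reaches $c$ through $b$, and $q$ the one that reaches $c$ through the bypass
from $a$. The other bypass, continued from $d$ to $t$, avoids $q$. Hence
$b\in R(q)\setminus R(p)$.

Conversely, let $p$ and $q$ end in $x$ and suppose, by symmetry, that
$v\in R(q)\setminus R(p)$. Some path $v\pat t$ avoids $q$, and it must contain a node $y$ of
$p$. Since $x$ is on $q$, we have $y\ne x$ and so $y<_p x$. An $st$-path that extends $p$,
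together with $q$ and the suffix $y\pat t$, is an overlap. By Theorem~\ref{thm:main}, the net
is vulnerable.
\end{proof}

\subsubsection{Description of the Algorithm}

There may be exponentially many prefixes, but the set $R(p)$ is all we need to know about $p$
in order to extend it. For $X\subseteq V$ and $v\in V$, let $\nxt(X,v)$ be the set of nodes
that have a path to $t$ lying entirely in $X\setminus\{v\}$.

\begin{fact}
\label{fact:next}
Let $p$ be a prefix ending in $u$, and let $p'$ be $p$ followed by an edge $u\to v$. Then
$p'$ is a prefix if and only if $v\in R(p)$. In that case, $R(p')=\nxt(R(p),v)$.
\end{fact}
\begin{proof}
Both sides of the equivalence say that some path $v\pat t$ avoids $p$. Moreover, a path to
$t$ avoids $p$ exactly when all its nodes are in $R(p)$. So it avoids $p'$ exactly when all
its nodes are in $R(p)\setminus\{v\}$.
\end{proof}

Algorithm~\ref{alg} labels each node $v$ that it reaches with a set $X_v$, namely $R(p)$ for
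the first prefix $p$ by which it gets there. It reports vulnerability as soon as another edge
proposes a different label.

\begin{algorithm}[ht]
\caption{$\fun{isVulnerable}(G,s,t)$}
\label{alg}
\begin{algorithmic}[1]
\STATE label $s$ with $X_s=\nxt(V,s)$
\WHILE{some labelled node $u$ has not been chosen before}
  \FORALL{edges $u\to v$ with $v\in X_u$}
    \STATE \textbf{if} $v$ has no label \textbf{then} label it with $X_v=\nxt(X_u,v)$
    \STATE \textbf{else if} $X_v\ne\nxt(X_u,v)$ \textbf{then return} \fun{true}
    \label{line:test}
  \ENDFOR
\ENDWHILE
\STATE \textbf{return} \fun{false}
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:correct}
Algorithm~\ref{alg} returns \fun{true} if and only if the net is vulnerable.
\end{lemma}
\begin{proof}
We have $X_s=R(\{s\})$. By Fact~\ref{fact:next} and induction, every label $X_v$ and every
proposed label $\nxt(X_u,v)$ equals $R(p)$ for some prefix $p$ ending in $v$. So, if the
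answer is \fun{true}, the net is vulnerable by Proposition~\ref{prop:prefix}.

Suppose that the answer is \fun{false}. We claim that every prefix $p$ ends in a labelled node
$u$ with $X_u=R(p)$. This holds for the prefix $s$. Assume it for $p$, and let the prefix $p'$
extend $p$ by an edge $u\to v$. Then $v\in R(p)=X_u$, so this edge was examined, and therefore
$X_v=\nxt(X_u,v)=R(p')$. The claim follows. Thus $R(p)$ depends only on the last node of $p$,
and the net is not vulnerable by Proposition~\ref{prop:prefix}.
\end{proof}

\subsubsection{Running Time}

After discarding isolated nodes we have $|V|\le2|E|$, and $\nxt$ is computed in time $O(|E|)$
by a backward search from $t$. Each edge is examined at most once, so the algorithm as written
takes time $O(|E|^2)$. This already implies the bound of \cite{CGS16}. To do better, we avoid
the search in line~\ref{line:test}.

\begin{theorem}
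\label{thm:alg}
Vulnerability of a net can be decided in time $O(|V|\cdot|E|)$.
\end{theorem}
\begin{proof}
When $v$ is labelled, compute also the set $B_v$ of nodes outside $X_v$ that have an edge into
$X_v$, and store both sets as Boolean arrays. This takes time $O(|E|)$ per node. In
line~\ref{line:test}, put $Y=X_u\setminus\{v\}$. We claim that
\[
X_v=\nxt(X_u,v)\quad\Longleftrightarrow\quad X_v\subseteq Y\ \text{ and }\ B_v\cap Y=\varnothing .
\]
If $v=t$, then $X_v$, $B_v$ and $\nxt(X_u,v)$ are empty, and both sides hold. Otherwise
$t\in X_v$, and every node of $X_v$ reaches $t$ inside $X_v$. Hence
$X_v\subseteq\nxt(X_u,v)$ if and only if $X_v\subseteq Y$. When this inclusion holds, some
node outside $X_v$ reaches $t$ inside $Y$ if and only if some edge enters $X_v$ from
$Y\setminus X_v$, that is, $B_v\cap Y\ne\varnothing$. This proves the claim. So each of the at
most $|E|$ tests takes time $O(|V|)$, and Lemma~\ref{lem:correct} completes the proof.
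\end{proof}

\begin{remark}
Like the algorithm of \cite{CGS16}, ours gives more than a yes or no. Record the edge by which
each node is labelled. If the answer is \fun{true}, these edges and the last edge examined
give two prefixes as in Proposition~\ref{prop:prefix}. Its proof and that of
Lemma~\ref{lem:trim} then construct an $st$-embedding of $\W$ in time $O(|E|)$. If the answer
is \fun{false}, the proof of Lemma~\ref{lem:correct} shows that the edges examined are exactly
those that lie on an $st$-path, so they form the maximal irredundant subnet.
\end{remark}

\subsection{On Finding a Homeomorphic Copy of $\W$}

As observed in \cite{CGS16}, a test for vulnerability solves the directed subgraph
homeomorphism problem \cite{FHW80} for the pattern $\W$ when the images of its nodes are not
prescribed. The bound obtained there is $O(|V|^3\cdot|E|^2)$, and the same reduction now gives
the following.

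\begin{corollary}
Whether a directed multigraph contains a subdivision of $\W$ can be decided in time
$O(|V|^3\cdot|E|)$.
\end{corollary}
\begin{proof}
Every $st$-embedding contains a subdivision of $\W$, and every subdivision of $\W$ is an
$st$-embedding with $s=a$ and $t=d$. By Theorem~\ref{thm:main}, it suffices to apply
Theorem~\ref{thm:alg} to all pairs $s\ne t$ such that $t$ is reachable from $s$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have reproved the characterisation of vulnerable directed multigraphs due to Cenciarelli,
Gorla and Salvo, together with its algorithmic counterpart. Cycles caused no difficulty because
the disjointness conditions that an embedding requires come with the construction. In
Lemma~\ref{lem:cut}, the path $p$ is simple because flows are carried by simple paths, and the
other two paths are disjoint because they lie on opposite sides of a cut.

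The NP-hardness results of \cite{CGS16} on irredundancy are a separate matter, and we have
neither used nor reproved them. We do not know whether vulnerability can be decided in linear
time.

\end{document}
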